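# Semantic tree-width of regular path queries is ExpSpace-complete: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Figueira and Morvan proved that, for each fixed $k\ge1$, it is decidable whether a union of conjunctive two-way regular path queries is equivalent to one of tree-width at most $k$, and likewise for one-way queries. They showed that both problems are in 2ExpSpace, are ExpSpace-hard, and are ExpSpace-complete for $k=1$. We give a short proof that treats every $k$ and both problems at once. It also closes their complexity gap: both problems are ExpSpace-complete for every $k$.

## 1. Introduction

Fix $k\ge 1$. The *semantic tree-width $k$ problem* asks whether a given union of conjunctive two-way regular path queries (UC2RPQ) is equivalent to a UC2RPQ of tree-width at most $k$. In the *one-way* problem, neither union may use inverse letters.

**Known results.** Barceló, Romero and Vardi [1] proved that the two-way problem is ExpSpace-complete for $k=1$. The best general result is the main theorem of Figueira and Morvan [5, Theorem 1.3]; see also [7, Chapter V].

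> For each $k\ge1$, both problems are decidable, lie in 2ExpSpace, and are ExpSpace-hard. For $k=1$ they are ExpSpace-complete.

They ask whether ExpSpace suffices for $k>1$ [5, Section 10.1]. To my knowledge this has remained open. The equivalent query that they construct has doubly exponential size. Feier, Gogacz and Murlak [3] construct one that is still doubly exponential, but can be represented by a Datalog program of singly exponential size.

**What is new.** We prove the following, which contains the theorem above and answers the question.

**Theorem 1.** *For every fixed $k\ge1$, the semantic tree-width $k$ problem and the one-way semantic tree-width $k$ problem are ExpSpace-complete.*

The upper bound comes from a new size bound.

**Theorem 2.** *In either problem, a positive instance of size $n$ is equivalent to a union of tree-width at most $k$ and size $2^{\mathrm{poly}(n)}$ in which every disjunct has $\mathrm{poly}(n)$ atoms.*

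**Why the proof is simpler.** The proof in [5] constructs the maximal under-approximation of the input $\Gamma$. This is a finite union that subsumes *every* query of tree-width at most $k$ contained in $\Gamma$. The construction uses homomorphic images of refinements, fine tagged tree decompositions, a local acyclicity normal form, and a pumping argument over exponentially many bag profiles. The case $k=1$ needs a second pass with a different width measure.

That approximation is of independent interest, but the theorem does not need it, and we do not construct it. We only need, for each *expansion* of $\Gamma$, one small query of tree-width at most $k$ that holds in the expansion and implies $\Gamma$. An expansion consists of a few long paths. We cut these into polynomially many intervals, and classify a separator of size at most $k$ by the intervals that it meets. There are only polynomially many classes, and one minimality argument (Lemma 5) finishes the job.

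**Credit.** Testing a query against a union of queries contained in it is the strategy of [1, 5], also used for minimization in [6]. From [5] we take the use of sublanguages of the automata and the idea of shortcutting between two similar separators. Our Lemma 4 extends their joining construction [5, Proposition 4.5] from matchings to forests. Behaviours of words go back to Shepherdson [8]. Lemma 7 is essentially the known bound [5, Proposition 3.11], implicit in [4], and we prove it here. The hardness reduction is that of [5], adapted there from [1], with a shorter verification.

We use only three things without proof: textbook facts about tree-width, Savitch's theorem, and the ExpSpace-hardness of query containment as stated in Section 6.

## 2. Preliminaries

**Queries.** A *database* is a finite directed graph with edges labelled in a finite alphabet $A$, together with a distinguished tuple of vertices. Homomorphisms preserve labelled edges and this tuple. A walk may traverse an $a$-edge backwards, reading $a^-$. Put $\Sigma=A\cup A^-$ for the two-way problem and $\Sigma=A$ for the one-way problem. This is the only difference between the two cases.

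A *query* is a conjunction of atoms $x\xrightarrow{L}y$ together with a tuple of output variables. Each $L\subseteq\Sigma^*$ is given by a nondeterministic automaton. A *match* in a database $D$ is a map $f$ from variables to vertices that sends the output tuple to the distinguished tuple, such that for each atom $x\xrightarrow{L}y$ some walk from $f(x)$ to $f(y)$ spells a word of $L$.

For a union $\Gamma$ of queries, write $D\models\Gamma$ if some disjunct has a match in $D$. Write $\Gamma\subseteq\Delta$ if every database satisfying $\Gamma$ satisfies $\Delta$. The *graph* of a query joins distinct variables that share an atom. The tree-width of a union is the largest tree-width of the graph of a disjunct.

**Expansions.** To form an *expansion* of $\Gamma$, choose a disjunct and replace each atom $x\xrightarrow{L}y$ by a fresh path from $x$ to $y$ spelling a word of $L$. If that word is empty, identify $x$ with $y$. The output tuple becomes the distinguished tuple. We use the following terms.

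- The *corners* are the vertices that come from variables.
- The *arcs* are the nonempty paths that replace atoms.
- The *thread* of an arc is its sequence of inner vertices.
- The *skeleton* is the graph on the corners that joins the two ends of each arc, when they are distinct.

The skeleton is a minor of the graph of the disjunct, so its tree-width is no larger.

By definition, $D\models\Gamma$ if and only if some expansion of $\Gamma$ maps homomorphically to $D$. Hence $\Gamma\subseteq\Delta$ if and only if every expansion of $\Gamma$ satisfies $\Delta$.

**Runs.** Put the automata of the input $\Gamma$ side by side to form one automaton with state set $Q$. Let $L_{pq}$ be the set of words leading from state $p$ to state $q$. Using $\varepsilon$-transitions, we may assume that every atom of $\Gamma$ is labelled by some $L_{pq}$. Let $n$ be the size of $\Gamma$ in this form. It bounds the arity and the numbers of variables, atoms and states. Constants and polynomials below may depend on $k$.

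A *configuration* in a database is a pair consisting of a vertex and a state. A *run* is a walk in the product of the database and the automaton. Write $c\leadsto c'$ if there is a run from $c$ to $c'$. Thus $(x,p)\leadsto(y,q)$ says exactly that $x\xrightarrow{L_{pq}}y$ holds.

Let $P_w$ be the path spelling $w$. The *behaviour* of $w$ is the relation $\leadsto$ between the configurations at the two ends of $P_w$, viewed as a subset of $(\{0,1\}\times Q)^2$. Cutting runs at the shared vertex shows that the behaviour of $ww'$ is obtained from those of $w$ and $w'$ by transitive closure. So the set $[w]$ of words in $\Sigma^*$ with the same behaviour as $w$ is recognized by an automaton whose states are behaviours. It has at most $2^{4n^2}$ states and can be built in exponential time.

**Tree-width.** Every clique lies in a bag of any tree decomposition. This gives the usual *gluing rule*: if two graphs have tree-width at most $k$ and their common vertices form a clique in both, then their union has tree-width at most $k$. We need two more facts, the first of which is standard.

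**Lemma 3.** *Let $H$ have tree-width at most $k$. After adding edges to $H$ without exceeding tree-width $k$, there is a rooted forest on $V(H)$ with the following property. Let $C_v$ be the set of descendants of $v$, including $v$. Then the set $X_v$ of vertices outside $C_v$ that have an $H$-neighbour in $C_v$ is a clique of size at most $k$.*

*Proof.* Root a tree decomposition of width at most $k$ and make every bag a clique. Let $\mathrm{top}(v)$ be the highest node whose bag contains $v$. By inserting bags that introduce new vertices one at a time, we may assume that $\mathrm{top}$ is injective. Declare $u$ a descendant of $v$ if $\mathrm{top}(u)$ lies in the subtree of $\mathrm{top}(v)$. A vertex of $X_v$ occurs both inside and outside that subtree, so it lies in the bag of $\mathrm{top}(v)$. This bag also contains $v\notin X_v$. ∎

**Lemma 4.** *Let $J$ be a graph on $X\cup Y$, where $X$ and $Y$ are cliques of size at most $k$. Suppose that the edges contained in neither clique form a forest. Then $J$ has a path decomposition of width at most $k$ with first bag $X$ and last bag $Y$.*

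*Proof.* Use induction on $|X\cup Y|$. If $X=Y$, take one bag. Otherwise, the edges in question form a forest on the nonempty set $X\mathbin{\triangle} Y$. Some vertex $x$ has degree at most one in this forest. By symmetry, assume $x\in X\setminus Y$.

The neighbourhood $X'$ of $x$ in $J$ consists of $X\setminus\{x\}$ and at most one other vertex, so $|X'|\le k$. Delete $x$, make $X'$ a clique, and apply induction to $X'$ and $Y$. Then prepend the bags $X$ and $X'\cup\{x\}$. ∎

## 3. Compression

Fix an expansion $E$ of $\Gamma$, a graph $G$ of tree-width at most $k$, and any map $h\colon V(G)\to V(E)$. In this section, $\leadsto$ refers to $E$.

Let $H$ be a graph with $V(H)\subseteq V(G)$. It need not be a subgraph of $G$. There is a *hop in $H$* from $(u,p)$ to $(v,q)$ if $u$ and $v$ are equal or adjacent vertices of $H$ and
$$(h(u),p)\leadsto(h(v),q).$$
A *route* is a sequence of consecutive hops.

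**Lemma 5.** *Let $T\subseteq V(G)$ with $|T|\le2n$. There is a graph $H$ of tree-width at most $k$ on $O(n^{3k+6})$ vertices of $G$ such that:*

1. *$H$ contains the induced subgraph $G[T]$;*
2. *whenever $G$ has a route from one element of $T\times Q$ to another, so does $H$.*

*Proof.* **Step 1: ranks and cells.** Let $B$ be the set of configurations at corners of $E$, so $|B|\le n^2$. Define the *rank* of a configuration $c$ as
$$|\{b\in B: b\leadsto c\}|-|\{b\in B: c\leadsto b\}|.$$
Give $(u,p)\in V(G)\times Q$ the rank of $(h(u),p)$.

Along a run, the first set can only grow and the second can only shrink. So the rank never decreases, and it increases at most $2n^2$ times. If a run from $c$ to $c'$ has constant rank, both sets are constant. If this run also visits some $b\in B$, it follows that $b\leadsto c$ and $c'\leadsto b$. Therefore:

> $(*)$ A run of constant rank either stays in one thread, or has both ends in the strongly connected component of some $b\in B$.

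Let $S_b\subseteq V(E)$ be the projection of the strongly connected component of $b$. This set is connected in $E$ and contains a corner. So it meets each thread in the union of a prefix and a suffix. We can therefore cut each thread into at most $2|B|+1$ intervals, each contained in or disjoint from every $S_b$. Call these intervals, and the single corners, *cells*. There are $O(n^3)$ cells.

Order $V(E)$ by listing the corners and then the threads, each thread from one end to the other. Every cell is an interval of this order. Order $V(G)$ according to the images under $h$, breaking ties arbitrarily.

**Step 2: joining two separators.** Let $X,Y\subseteq V(G)$ have size at most $k$, and suppose that $h(X)$ and $h(Y)$ meet the same cells. Let $J(X,Y)$ consist of a clique on $X$, a clique on $Y$, and the path through $X\cup Y$ in increasing order. By Lemma 4, it has tree-width at most $k$.

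*Claim. Let $x,y\in X\cup Y$. If $(h(x),p)\leadsto(h(y),q)$ and these configurations have equal rank, then $J(X,Y)$ has a route from $(x,p)$ to $(y,q)$.*

Apply $(*)$ to a witnessing run. Suppose first that it stays in one thread. Then it visits, in order, the images of all vertices between $x$ and $y$ on the path. Its states at the first such visits give a route along the path.

Otherwise, both configurations lie in the component of some $b\in B$. Since $X$ and $Y$ play symmetric roles, assume $y\in Y$. Choose $y'\in Y$ such that $h(y')$ lies in the cell of $h(x)$. Every vertex $z$ on the path from $x$ to $y'$ is mapped into this cell, and hence into $S_b$. So we can choose states $q_z$, with $q_x=p$, such that every $(h(z),q_z)$ lies in the component of $b$. These give a route from $(x,p)$ to $(y',q_{y'})$. One more hop, inside the clique $Y$, reaches $(y,q)$. This proves the claim.

**Step 3: a minimal graph.** For each ordered pair of elements of $T\times Q$ joined by a route in $G$, fix one such route. There are $O(n^4)$ of them, and each has at most $2n^2$ hops that increase the rank. Let $M$ consist of $T$ and the vertices at the ends of these hops. Then $|M|=O(n^6)$.

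Call a graph $H$ with $M\subseteq V(H)\subseteq V(G)$ *good* if:

- it has tree-width at most $k$ and contains $G[M]$;
- whenever $G$ has a route from one element of $M\times Q$ to another *of the same rank*, so does $H$.

The graph $G$ is good. Every good graph satisfies (1). It also satisfies (2), because each fixed route splits into hops of $G[M]$ and routes of constant rank between elements of $M\times Q$.

Choose a good $H$ with as few vertices as possible, and apply Lemma 3. The added edges keep $H$ good. It remains to bound $|V(H)|$.

Every $C_v$ meets $M$. Otherwise $H-C_v$ would be good, since each passage of a route through $C_v$ can be replaced by one hop in the clique $X_v$.

Define the *signature* of $v$ as
$$\bigl(\,C_v\cap M,\ \ \text{the set of cells that meet } h(X_v)\,\bigr).$$
The sets $C_v\cap M$ are nonempty and pairwise nested or disjoint, so there are at most $2|M|$ of them. Since $|X_v|\le k$, there are $O(n^{3k+6})$ signatures. We finish by showing that at most $k+1$ vertices share a signature.

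**Step 4: the shortcut.** Suppose that $k+2$ vertices share a signature. They have a common descendant in $M$, so they form a chain in the forest. Let $u$ be the lowest. Since $|X_u|\le k$, one of the others, say $v$, is not in $X_u$. Put $X=X_u$ and $Y=X_v$. Then
$$C_u\subseteq C_v,\qquad X\subseteq C_v\cup Y,\qquad M\cap(C_v\setminus C_u)=\varnothing .$$
Define
$$H'=H[C_u\cup X]\ \cup\ J(X,Y)\ \cup\ (H-C_v).$$
This graph omits $v$. We obtain a contradiction by showing that it is good.

*Width.* The first two parts meet exactly in the clique $X$. Their union meets the third part exactly in the clique $Y$. By the gluing rule, $H'$ has tree-width at most $k$.

*Edges within $M$.* Every vertex of $M$ lies in $C_u$ or outside $C_v$. So an edge of $H[M]$ belongs to the first part if it has an end in $C_u$, and to the third part otherwise. Hence $H'$ contains $G[M]$.

*Routes.* A vertex of $H'$ outside $X\cup Y$ lies in $C_u$ or outside $C_v\cup Y$. In both cases it keeps all its edges from $H$. Now take a route of constant rank in $H$ between elements of $M\times Q$, and delete the entries whose vertex is not in $H'$. Two consecutive remaining entries either form a hop in $H'$, or both have their vertices in $X\cup Y$. In the second case, the Claim joins them by a route in $J(X,Y)$.

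So $H'$ is good and smaller than $H$, a contradiction. ∎

## 4. Small disjuncts suffice

Let $N=c\,n^{6k+14}$, where $c$ is a sufficiently large constant depending only on $k$. A *candidate* is a query that has the arity of $\Gamma$, tree-width at most $k$, and at most $N$ variables and $N$ atoms, and whose labels all have the form
$$L_{pq}\qquad\text{or}\qquad[w_0][w_1]\cdots[w_j]\quad\text{with } j\le n.$$
There are at most $2^{4n^2}$ classes $[w]$. So, up to renaming, there are $2^{\mathrm{poly}(n)}$ candidates, each of size $2^{\mathrm{poly}(n)}$. Let $\Gamma^*$ be the union of the candidates contained in $\Gamma$. The next proposition proves Theorem 2.

**Proposition 6.** *If $\Gamma$ is equivalent to a union $\Delta$ of tree-width at most $k$, then $\Gamma$ is equivalent to $\Gamma^*$.*

*Proof.* Let $E$ be an expansion of $\Gamma$. We must find a candidate $\theta\subseteq\Gamma$ with $E\models\theta$.

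Since $E\models\Delta$, there is a homomorphism $h\colon D\to E$ from an expansion $D$ of $\Delta$. The skeleton $G$ of $D$ has tree-width at most $k$. Since $D\models\Gamma$, some disjunct $\gamma$ of $\Gamma$ has a match $f$ in $D$.

Call an arc of $D$ *special* if its thread meets the image of $f$. Let $T$ consist of the corners in the image of $f$ and the ends of the special arcs. Then $|T|\le 2n$, and $T$ contains the distinguished tuple of $D$. Let $H$ be given by Lemma 5.

The query $\theta$ has variables $V(H)$, and its output tuple is the distinguished tuple of $D$. It has two kinds of atoms.

- For each hop in $H$ from $(u,p)$ to $(v,q)$, include $u\xrightarrow{L_{pq}}v$.
- The image of $f$ cuts each special arc, say from $u$ to $v$, into *segments* spelling words $w_0,\dots,w_j$ with $j\le n$. Include $u\xrightarrow{[w_0]\cdots[w_j]}v$.

Since $H$ contains $G[T]$, the graph of $\theta$ is a subgraph of $H$. There are at most $n^2|V(H)|^2+n\le N$ atoms. So $\theta$ is a candidate, and $h$ gives a match of $\theta$ in $E$.

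To prove $\theta\subseteq\gamma$, let $g$ be a match of $\theta$ in a database $F$. Put $W=T\cup\operatorname{im}f$. For each special arc, choose a walk in $F$ witnessing its atom, and split it into walks that spell words of $[w_0],\dots,[w_j]$. Extend $g$ to $W$ by sending the cut points of the arc to the corresponding cut points of this walk. We claim that, for $z,z'\in W$,
$$(z,p)\leadsto(z',q)\text{ in }D\quad\Longrightarrow\quad(g(z),p)\leadsto(g(z'),q)\text{ in }F.$$
By transitivity, it suffices to consider a run with no intermediate visit to $W$.

If $z,z'\in T$, the successive visits of the run to corners of $D$ form a route in $G$, because $h$ is a homomorphism. So $H$ has a route from $(z,p)$ to $(z',q)$. Each of its hops is an atom of $\theta$, which gives the required run in $F$.

Otherwise $z$ or $z'$ is an inner vertex of a special arc, and the run stays in one segment. The corresponding walk in $F$ spells a word with the same behaviour, which again gives the required run.

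Applying the claim to the atoms of $\gamma$ shows that $g\circ f$ is a match of $\gamma$ in $F$. ∎

## 5. The algorithm

It remains to test containment between exponentially large unions whose disjuncts have few atoms.

**Lemma 7.** *Let $\Gamma_1,\Gamma_2$ be unions of total size at most $s$, with at most $m$ atoms in each disjunct, where $1\le m\le s$. Then $\Gamma_1\subseteq\Gamma_2$ can be decided in space $s^{O(m)}$.*

*Proof.* In this proof, the languages $L_{pq}$, runs and behaviours refer to the automaton of $\Gamma_2$. A *test* is a query with two output variables, at most $2m$ atoms, each labelled by some $L_{pq}$, and at most $2m$ occurrences of non-output variables. Up to renaming, there are $s^{O(m)}$ tests. The *type* of a nonempty word $w$ is the set of tests satisfied by $P_w$, with its two ends distinguished. The one-atom tests in the type determine the behaviour of $w$.

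Let $D$ consist of corners joined by internally disjoint arcs, with its distinguished tuple among the corners. Let $\theta$ be a test or a disjunct of $\Gamma_2$. We show how to decide $D\models\theta$ when each arc is given only by its ends and its type.

A *plan* places each variable of $\theta$ at a corner or in a thread, with the output tuple at the distinguished tuple. It may keep an atom $x\xrightarrow{L_{pq}}y$ whole if $x$ and $y$ are placed in the same thread. Every atom not kept whole is split as
$$x\xrightarrow{L_{pp'}}z\xrightarrow{L_{p'q'}}z'\xrightarrow{L_{q'q}}y,$$
where $p',q'$ are states, $z$ is an end of the arc of $x$, and $z'$ is an end of the arc of $y$. If $x$ is placed at a corner, then $z$ is that corner, $p'=p$, and the first atom is omitted. The same applies to $y$.

The middle atoms join corners. They can be evaluated by taking the reflexive transitive closure of the behaviours of the arcs and the $\varepsilon$-transitions. Every other atom contains a variable placed in a thread, and splitting creates no new occurrences of such variables. So the other atoms group into one test per arc.

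Now $D\models\theta$ if and only if, for some plan, all middle atoms hold and every arc satisfies its test. For the forward direction, split each witnessing run at its first and last visits to a corner, if it has any. For the converse, concatenate the runs. Plans have polynomial size, so we can try them all.

In particular, viewing $P_{wa}$ as two arcs, we can compute the type of $wa$ from the types of $w$ and the letter $a$. To certify $\Gamma_1\not\subseteq\Gamma_2$, guess a disjunct of $\Gamma_1$. For each of its atoms, guess an accepted word letter by letter, storing only an automaton state and the current type. Identify the ends of atoms whose word is empty. Then check, as above, that the resulting expansion satisfies no disjunct of $\Gamma_2$. This takes nondeterministic space $s^{O(m)}$, and Savitch's theorem completes the proof. ∎

**Proof of the upper bound in Theorem 1.** List the candidates, testing tree-width by brute force. Compute $\Gamma^*$ by keeping those contained in $\Gamma$. Accept if and only if $\Gamma\subseteq\Gamma^*$.

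If the algorithm accepts, then $\Gamma$ is equivalent to $\Gamma^*$, which has tree-width at most $k$. The converse is Proposition 6. Each containment test applies Lemma 7 with $s=2^{\mathrm{poly}(n)}$ and $m=N=\mathrm{poly}(n)$. So the algorithm uses space $2^{\mathrm{poly}(n)}$. ∎

## 6. The lower bound

We use the ExpSpace-hardness of containment [2], in the following form [4, Lemma 8]. Given regular languages $K,L_1,\dots,L_r\subseteq A^*$, it is ExpSpace-hard to decide whether $\alpha\subseteq\beta$, where
$$\alpha= x\xrightarrow{K}y\qquad\text{and}\qquad\beta=\bigwedge_{i=1}^r x'\xrightarrow{L_i}y'$$
have no output variables. We may assume that all these languages are nonempty, since the other instances are decidable in polynomial time.

Take a new letter $\#$ and define
$$\alpha^+=\alpha\wedge y\xrightarrow{\#}y,\qquad \beta^+=\beta\wedge y'\xrightarrow{A^*}z_1\wedge\bigwedge_{1\le i<j\le k+3}z_i\xrightarrow{\#}z_j .$$
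The reduction outputs the one-way query $\gamma=\alpha^+\wedge\beta^+$.

Suppose that $\alpha\subseteq\beta$. Every expansion of $\alpha^+$ is a directed path that satisfies $\beta$, with a $\#$-loop at its last vertex. Sending every $z_i$ to that vertex shows that it satisfies $\beta^+$. So $\gamma$ is equivalent to $\alpha^+$, a one-way query of tree-width $1$.

Suppose that $\alpha\not\subseteq\beta$. Choose an expansion $E_1$ of $\alpha^+$ that does not satisfy $\beta$, and any expansion $E_2$ of $\beta^+$. Their disjoint union satisfies $\gamma$. Assume that $\gamma$ is equivalent to a union $\Delta$ of tree-width at most $k$, possibly two-way. Then there is a homomorphism $h\colon D\to E_1\sqcup E_2$ from an expansion $D$ of $\Delta$, and $\beta^+$ has a match $f$ in $D$.

The query $\beta^+$ is connected and fails in $E_1$, so the match $h\circ f$ lies in $E_2$. Since $E_2$ has no $\#$-loop, the vertices $f(z_i)$ are distinct. They form a clique of size $k+3\ge4$ in $D$. A thread vertex has at most two neighbours, so this clique lies in the skeleton of $D$. But the skeleton has tree-width at most $k$, a contradiction.

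Thus both problems are ExpSpace-hard, even for a single one-way query without output variables. This completes the proof of Theorem 1. ∎

## 7. Two by-products

**Simpler labels for $k\ge2$.** For $k\ge2$, the whole expansion $D$ in Proposition 6 has tree-width at most $k$, by gluing each arc onto the skeleton. We may then treat every vertex of $D$ as a corner, so that no arc is special and only the labels $L_{pq}$ occur. The disjuncts in Theorem 2 then have polynomial size, automata included. They are also one-way whenever $\Gamma$ is, which recovers [5, Corollary 3.15].

**Path-width.** Theorems 1 and 2 also hold for path-width, for which [5] gives the upper bound 2ExpSpace when $k>1$. In Lemma 3, root a path decomposition at one end. The only step that needs a new argument is the width of $H'$ in Step 4. The bags from the root to $\mathrm{top}(v)$, with $v$ removed, decompose $H-C_v$ and end in a bag containing $Y$. The bags from $\mathrm{top}(u)$ onwards, restricted to $C_u\cup X$, decompose $H[C_u\cup X]$ and start with a bag containing $X$. Between these two sequences, place the reverse of the decomposition of $J(X,Y)$ from Lemma 4. The reduction of Section 6 applies unchanged, since $\alpha^+$ has path-width $1$ and path-width is at least tree-width.
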